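\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Sys}{\mathsf{Sys}}
\newcommand{\BSys}{\mathsf{BSys}}
\newcommand{\Src}{\mathsf{Src}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Kolmogorov--Sinai Entropy as the Universal Additive Invariant]{A Characterization of Kolmogorov--Sinai Entropy as the Universal Additive Invariant}
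\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two ergodic systems $\bX,\bY$ of finite entropy have the same entropy if and only if $\bX\times\bZ\cong\bY\times\bZ$ for some system $\bZ$ of finite entropy, and that the entropy of $\bZ$ can be made arbitrarily small. Consequently, the Grothendieck group of weakly mixing systems (or of K-systems) of finite entropy is $\R$, and every nonnegative isomorphism invariant of these systems that is additive under products is a multiple of the Kolmogorov--Sinai entropy. In contrast to Rokhlin's axiomatic definition of entropy, no assumption on factors is made. Without ergodicity, the complete invariant is the distribution of the entropy of the ergodic components. We use this to characterize entropy on all finite-entropy systems by additivity and subadditivity alone, and to prove the analogue of the Acz\'el--Forte--Ng theorem for stationary sources. The results hold for every countably infinite amenable group.
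\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sys$ be the class of probability-preserving actions, ergodic or not, of a fixed countably infinite amenable group $G$ that have finite Kolmogorov--Sinai entropy $h$. All our main results are of interest already for $G=\mathbb{Z}$. Entropy is an isomorphism invariant with three basic properties. It is \emph{additive}:
\begin{equation}
h(\bX\times\bY)=h(\bX)+h(\bY);\label{eq:add}
\end{equation}
it is \emph{subadditive}:
\begin{equation}
h(\bJ)\le h(\bX)+h(\bY)\label{eq:sub}
\end{equation}
for every joining $\bJ$ of $\bX$ and $\bY$; and it is \emph{monotone}:
\begin{equation}
h(\bX)\ge h(\bY)\label{eq:mon}
\end{equation}
for every factor $\bY$ of $\bX$.

The problem of defining $h$ by its properties goes back to Rokhlin \cite{rokhlin}, whose solution needs a further axiom saying that certain extensions do not change the value. This leaves the question of whether the elementary properties suffice. In its strongest form, the question is whether there is any additive invariant other than the functions of entropy. Equivalently, it is the cancellation problem: \emph{when is $\bX\times\bZ\cong\bY\times\bZ$ for some $\bZ\in\Sys$?} The restriction to $\Sys$ matters, since $\bZ=(\bX\times\bY)^{\mathbb{N}}$ always works if infinite entropy is allowed. One might expect many additive invariants, because K-systems are not classified by entropy \cite{ornstein73}. We are not aware of a source recording these questions as formal conjectures, nor of an earlier answer to them.

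This paper answers both questions. The first result (Theorem \ref{thm:stable}) is:

\medskip
\textit{Ergodic systems $\bX,\bY\in\Sys$ satisfy $\bX\times\bZ\cong\bY\times\bZ$ for some $\bZ\in\Sys$ if and only if $h(\bX)=h(\bY)$. The entropy of $\bZ$ can be arbitrarily small.}
\medskip

Thus Ornstein's theorem extends from Bernoulli shifts to all ergodic systems, provided that we may borrow a small independent system and return it unchanged. For non-ergodic systems, the same holds with $h(\bX)$ replaced by the distribution $\lambda_{\bX}$ of the entropy of the ergodic components. If $\bX$ and $\bY$ are weakly mixing, mixing or K, then $\bZ$ can be taken to be so too. This gives (Theorem \ref{thm:additive}):

\medskip
\textit{On weakly mixing systems of finite entropy, $h$ is the universal additive invariant with values in an abelian group. Every nonnegative real additive invariant is a multiple of $h$.}
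\medskip

Non-ergodic systems have other additive invariants, such as $h_{\infty}(\bX)$, the essential supremum of the entropy of the components. Subadditivity removes almost all of them. Write $\Src$ for the class of stationary sources with a finite alphabet. We prove (Theorems \ref{thm:src} and \ref{thm:sys}):

\medskip
\textit{Among additive and subadditive invariants with values in an integrally closed partially ordered abelian group, the universal one is the pair $(h_{\infty},h)$ on $\Src$, and is $h$ alone on $\Sys$.}
\medskip

In particular, a real-valued invariant on $\Sys$ satisfying \eqref{eq:add} and \eqref{eq:sub} is a multiple of entropy. Continuity, measurability, positivity and monotonicity are not assumed.

The method comes from Li's characterization of Shannon entropy \cite[Section 7]{li}. There, a distribution is repeatedly cut into a finite part and a tail. Independent copies of all the tails are packed into one object of the category, and the finiteness of its value does the work of a continuity axiom. We carry this idea over to dynamics. The finite parts become Bernoulli shifts, and the tails become the small remainders in Austin's weak Pinsker theorem \cite{austin}, which is the one deep input beyond classical entropy theory. Packing the remainders gives more than the inequality it gives in \cite{li}: it gives an exact isomorphism.

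\subsection{Previous Works}

Acz\'el, Forte and Ng \cite{afn} proved that a symmetric, expansible, additive and subadditive function of finite distributions is a nonnegative combination of the Hartley and Shannon entropies. Li \cite{li} recast this as a universal property among integrally closed ordered groups, and showed that the Hartley entropy disappears once suitable countable distributions are admitted. Theorems \ref{thm:src} and \ref{thm:sys} are the dynamical counterparts of these two statements, with $h_{\infty}$ in the role of the Hartley entropy. Dynamical systems are not treated in \cite{afn,li}.

Rokhlin's definition \cite{rokhlin}, extended to $\mathbb{Z}^{d}$ by Kami\'nski \cite{kaminski}, uses a normalization, additivity, monotonicity, and invariance under passage to principal factors, a notion that encodes the vanishing of conditional entropy. It applies to ergodic systems, including those of infinite entropy. Our Theorem \ref{thm:additive} shows that both axioms on factors are redundant for weakly mixing systems of finite entropy. The example after it shows that they cannot both be dropped on the class of ergodic systems, which is not closed under products. Delvenne \cite{delvenne} characterized $h$ among functors to the nonnegative reals, so monotonicity is part of his setting. Ornstein and Weiss \cite{ow07} singled out entropy by a different property, finite observability.

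On cancellation, the closest result is due to Thouvenot \cite{thouvenot08}. Combined with \cite{austin}, it says that for ergodic $\mathbb{Z}$-systems of finite entropy, $\bX\times\bB\cong\bY\times\bB$ implies $\bX\cong\bY$ when $\bB$ is a Bernoulli shift. Theorem \ref{thm:stable} shows that for a general common factor, cancellation fails as badly as entropy permits. Iterated weak Pinsker splittings are studied by Benzoni \cite{benzoni}. The rearrangement of an infinite product in Lemma \ref{lem:absorb} is the Eilenberg swindle (see \cite{bass}).

Monotone additive functionals of real distributions were classified by Mu, Pomatto, Strack and Tamuz \cite{mpst} in the bounded case, and by Fritz, Mu and Tamuz \cite{fmt} under moment conditions. The latter work also combines a sequence of tails into a single distribution. We use \cite{mpst} only in Corollary \ref{cor:monotone}.

\begin{table}[ht]
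\centering
{\renewcommand*{\arraystretch}{1.25}
\begin{tabular}{cl}
\textbf{Symbol} & \textbf{Description}\\
\hline
$\lambda_{\bX}$ & Distribution of the entropy of the ergodic components of $\bX$\\
$h(\bX),\ h_{\infty}(\bX)$ & Mean and essential supremum of $\lambda_{\bX}$\\
$\Sys$ & Systems with $h<\infty$\\
$\BSys$ & Systems with $h_{\infty}<\infty$\\
$\Src$ & Systems with a finite generating partition\\
$\bB_{t}$ & Bernoulli shift of entropy $t$\\
$\int\bX_{\omega}\,dP$ & Mixture of a family of systems\\
\hline
\end{tabular}}
\medskip
\caption{Classes and notation.}
\end{table}

\section{Preliminaries}

A \emph{system} is a measure-preserving action of $G$ on a standard probability space. Isomorphisms and factor maps are taken modulo null sets, and logarithms are natural. A \emph{joining} of a collection of systems is a system with factor maps onto them that together generate its $\sigma$-algebra. We use the standard facts that \eqref{eq:add}, \eqref{eq:sub} and \eqref{eq:mon} hold, the first two also for countable collections, and that the entropy of a system is the average of the entropies of its ergodic components. See \cite{kerrli,moulin,ow87} for the entropy theory of amenable groups.

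For $t\ge0$, let $\bB_{t}$ be the Bernoulli shift whose base is the geometric distribution of entropy $t$. The system $\bB_{0}$ is trivial. For $t>0$, the system $\bB_{t}$ is free and mixing, so its product with an ergodic system is free and ergodic. We rely on three theorems.

\begin{thm}[\cite{ornstein70,ow87}]\label{thm:ornstein}
Bernoulli shifts with the same entropy are isomorphic. In particular, $\bB_{s}\times\bB_{t}\cong\bB_{s+t}$.
\end{thm}

\begin{thm}[\cite{austin}]\label{thm:austin}
For every $\delta>0$, every free ergodic system is isomorphic to the product of a Bernoulli shift and a system of entropy less than $\delta$.
\end{thm}

\begin{thm}[\cite{krieger,danilenko}]\label{thm:krieger}
A free ergodic system with entropy less than $\log k$ has a generating partition with $k$ elements.
\end{thm}

To handle non-ergodic systems we fix a common model. Let $C$ be the Cantor set, let $G$ act on $\Xi=C^{G}$ by the shift, and let $\mathcal{M}$ be the compact metrizable space of invariant probability measures on $\Xi$. Every system is isomorphic to some $(\Xi,\mu)$, and entropy is a Borel function of $\mu$. We regard countable alphabets as subsets of $C$ and identify $C\times C$ with $C$, so that $\mathcal{M}$ is closed under products.

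A \emph{family} $(\bX_{\omega})$ over a standard probability space $(\Omega,P)$ is a measurable map $\omega\mapsto\mu_{\omega}\in\mathcal{M}$. Its \emph{mixture} $\int\bX_{\omega}\,dP$ is the system on $\Omega\times\Xi$ with measure $\int\delta_{\omega}\otimes\mu_{\omega}\,dP$, where $G$ acts trivially on $\Omega$. Note that a mixture retains the parameter $\omega$. For countable $\Omega$ we write $\bigoplus_{k}p_{k}\bX_{k}$. Directly from the definition, products distribute over mixtures:
\begin{equation}
\Big(\int\bX_{\omega}\,dP\Big)\times\Big(\int\bY_{\eta}\,dQ\Big)\cong\int\bX_{\omega}\times\bY_{\eta}\;d(P\otimes Q),\label{eq:distrib}
\end{equation}
and likewise for countably many factors. The following routine lemma lets us apply the three theorems above fibre by fibre.

\begin{lem}\label{lem:select}
Let $(\bX_{\omega})$ and $(\bY_{\omega})$ be families over $(\Omega,P)$.
\begin{enumerate}
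\item If $\bX_{\omega}\cong\bY_{\omega}$ for a.e.\ $\omega$, then $\int\bX_{\omega}\,dP\cong\int\bY_{\omega}\,dP$.
\item Let $\mathcal{E}\subseteq\mathcal{M}$ be Borel. If for a.e.\ $\omega$ there is $\bZ\in\mathcal{E}$ with $\bX_{\omega}\cong\bY_{\omega}\times\bZ$, then there is a family $(\bZ_{\omega})$ in $\mathcal{E}$ with $\bX_{\omega}\cong\bY_{\omega}\times\bZ_{\omega}$ for a.e.\ $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{I}$ be the set of invariant probability measures $\theta$ on $\Xi\times\Xi$ under which each coordinate is almost surely a function of the other. Two systems are isomorphic exactly when they are the marginals of some $\theta\in\mathcal{I}$. We have $\theta\in\mathcal{I}$ if and only if, for every clopen $E\subseteq\Xi$,
\[
\inf_{F}\theta\big((E\times\Xi)\triangle(\Xi\times F)\big)=\inf_{F}\theta\big((\Xi\times E)\triangle(F\times\Xi)\big)=0,
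\]
where $F$ ranges over the clopen sets. There are countably many clopen sets, so $\mathcal{I}$ is Borel.

Write $\mu_{\omega},\nu_{\omega}$ for the measures of the two families. For (1), the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris} gives a measurable choice of $\theta_{\omega}\in\mathcal{I}$ with marginals $\mu_{\omega},\nu_{\omega}$, off a null set. Under the invariant measure $\int\delta_{\omega}\otimes\theta_{\omega}\,dP$, the conditional law of $y$ given $(\omega,x)$ is almost surely a point mass, and so is that of $x$ given $(\omega,y)$. Hence this measure defines an isomorphism of the mixtures. For (2), apply the same selection theorem to the Borel set of triples $(\omega,\zeta,\theta)\in\Omega\times\mathcal{E}\times\mathcal{I}$ such that $\theta$ has marginals $\mu_{\omega}$ and $\nu_{\omega}\otimes\zeta$.
\end{proof}

By the ergodic decomposition, every system $\bX$ is isomorphic to a mixture $\int\bX_{\omega}\,dP$ of ergodic systems. The \emph{entropy distribution} $\lambda_{\bX}$ is the law of $h(\bX_{\omega})$, which is an isomorphism invariant. Its mean is $h(\bX)$, and we write $h_{\infty}(\bX)$ for the supremum of its support. We call $\bX$ \emph{homogeneous} if $\lambda_{\bX}$ is a point mass. We have $\Src\subseteq\BSys\subseteq\Sys$ (see Table 1). For a random variable $U\ge0$ on $(\Omega,P)$, the system
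\[
\bB_{U}:=\int\bB_{U(\omega)}\,dP
\]
has the law of $U$ as its entropy distribution.

\begin{lem}\label{lem:conv}
If $\sum_{n}h(\bX_{n})<\infty$, then the entropy distribution of $\prod_{n}\bX_{n}$ is the convolution of the $\lambda_{\bX_{n}}$. Moreover, $h_{\infty}$ is additive and subadditive.
\end{lem}

\begin{proof}
By \eqref{eq:distrib}, it suffices to prove the first claim for ergodic $\bX_{n}$. Almost every ergodic component of the product is then a joining of the $\bX_{n}$, so its entropy is at most $\sum_{n}h(\bX_{n})$. The average of these entropies equals this finite sum, so equality holds almost everywhere. Additivity of $h_{\infty}$ follows.

For subadditivity, the ergodic decomposition of a joining of $\bX$ and $\bY$ projects to the ergodic decompositions of $\bX$ and $\bY$. So almost every component is a joining of two systems with entropies at most $h_{\infty}(\bX)$ and $h_{\infty}(\bY)$, and \eqref{eq:sub} applies.
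\end{proof}

\section{Stable Isomorphism}\label{sec:stable}

We first name the classes of ergodic systems that our construction preserves.

\begin{defn}[Product class]
A \emph{product class} is a class $\sC\subseteq\Sys$ of ergodic systems that contains every $\bB_{t}$, and is closed under isomorphisms, factors, and countable products of finite total entropy.
\end{defn}

The weakly mixing systems in $\Sys$ form a product class. So do the mixing systems and, for $G=\mathbb{Z}$, the K-systems (including the trivial system).

The following is the main result of the paper. Its proof comes after two lemmas.

\begin{thm}\label{thm:stable}
For $\bX,\bY\in\Sys$, the following are equivalent:
\begin{enumerate}
\item $\lambda_{\bX}=\lambda_{\bY}$. (For ergodic systems, this says $h(\bX)=h(\bY)$.)
\item $\bX\times\bZ\cong\bY\times\bZ$ for some $\bZ\in\Sys$.
\item For every $\epsilon>0$, we have $\bX\times\bZ\cong\bY\times\bZ$ for some $\bZ$ with $h_{\infty}(\bZ)\le\epsilon$.
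\end{enumerate}
If $\bX$ and $\bY$ belong to a product class $\sC$, then $\bZ$ in (3) can be chosen in $\sC$.
\end{thm}

The first lemma puts Theorem \ref{thm:austin} in a form that needs neither freeness nor ergodicity.

\begin{lem}\label{lem:split}
Let $\bX\in\Sys$ be homogeneous with entropy $t$, and let $\delta>0$. There is a homogeneous system $\bY$ of entropy $\delta$ such that $\bX\times\bB_{\delta}\cong\bB_{t}\times\bY$.
\end{lem}

\begin{proof}
Suppose first that $\bX$ is ergodic. Then $\bX\times\bB_{\delta}$ is free and ergodic with entropy $t+\delta$. By Theorem \ref{thm:austin}, it is isomorphic to $\bB_{s}\times\bY'$ with $h(\bY')<\delta$, and hence $s>t$. By Theorem \ref{thm:ornstein}, we can take $\bY=\bB_{s-t}\times\bY'$, which is ergodic with entropy $\delta$.

In general, let $\bX\cong\int\bX_{\omega}\,dP$ be the ergodic decomposition. Lemma \ref{lem:select}(2) gives a family $(\bY_{\omega})$ with $\bX_{\omega}\times\bB_{\delta}\cong\bB_{t}\times\bY_{\omega}$ for a.e.\ $\omega$. These $\bY_{\omega}$ are necessarily ergodic with entropy $\delta$. By Lemma \ref{lem:select}(1) and \eqref{eq:distrib}, the system $\bY=\int\bY_{\omega}\,dP$ is as required.
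\end{proof}

We now pack a whole sequence of remainders into one system.

\begin{lem}\label{lem:absorb}
Let $\bX\in\Sys$ be homogeneous with entropy $t$, and let $\epsilon>0$. There is a homogeneous system $\bZ$ of entropy $\epsilon$ such that $\bX\times\bZ\cong\bB_{t}\times\bZ$. If $\bX$ belongs to a product class, then $\bZ$ can be chosen in that class.
\end{lem}

\begin{proof}
Put $\bY_{0}=\bX$, $\delta_{0}=t$, and $\delta_{n}=2^{-n-1}\epsilon$ for $n\ge1$. Applying Lemma \ref{lem:split} repeatedly, we obtain homogeneous systems $\bY_{n}$ of entropy $\delta_{n}$ with
\begin{equation}
\bY_{n}\times\bB_{\delta_{n+1}}\cong\bB_{\delta_{n}}\times\bY_{n+1}\qquad(n\ge0).\label{eq:chain}
\end{equation}
Define
\[
\bZ:=\prod_{n\ge1}\big(\bY_{n}\times\bB_{\delta_{n}}\big).
\]
By Lemma \ref{lem:conv}, this system is homogeneous with entropy $2\sum_{n\ge1}\delta_{n}=\epsilon$. We have
\[
\bX\times\bZ\;\stackrel{(a)}{\cong}\;\prod_{n\ge0}\big(\bY_{n}\times\bB_{\delta_{n+1}}\big)\;\stackrel{(b)}{\cong}\;\prod_{n\ge0}\big(\bB_{\delta_{n}}\times\bY_{n+1}\big)\;\stackrel{(c)}{\cong}\;\bB_{t}\times\bZ,
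\]
where (a) and (c) only permute coordinates, and (b) is the product of the isomorphisms \eqref{eq:chain}. Finally, $\bY_{n+1}$ is a factor of $\bY_{n}\times\bB_{\delta_{n+1}}$. So a product class containing $\bX$ contains every $\bY_{n}$, and therefore contains $\bZ$.
\end{proof}

For a general $\bX$, the entropy may take uncountably many values, while we can only multiply countably many absorbing systems together. We get around this by first smoothing the entropy with an independent system. After this, countably many homogeneous pieces suffice.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Clearly (3) implies (2). If (2) holds, then $\lambda_{\bX}*\lambda_{\bZ}=\lambda_{\bY}*\lambda_{\bZ}$ by Lemma \ref{lem:conv}. The Laplace transform of $\lambda_{\bZ}$ is positive on $[0,\infty)$. Hence $\lambda_{\bX}$ and $\lambda_{\bY}$ have the same Laplace transform, which gives (1).

Assume (1). If $\bX,\bY\in\sC$, apply Lemma \ref{lem:absorb} to each of them with $\epsilon/2$, and let $\bZ$ be the product of the two resulting systems. This proves the last assertion of the theorem.

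For general $\bX,\bY$, put $\eta=\epsilon/3$ and $\bA=\eta^{-1}\int_{0}^{\eta}\bB_{a}\,da$. Let $\bX\cong\int\bX_{\omega}\,dP$ be the ergodic decomposition, and put $u(\omega)=h(\bX_{\omega})$. By \eqref{eq:distrib} and the change of variable $t=u(\omega)+a$,
\begin{equation}
\bX\times\bA\cong\int_{\{(\omega,t):\,u(\omega)<t<u(\omega)+\eta\}}\bX_{\omega}\times\bB_{t-u(\omega)}\;\frac{dP\,dt}{\eta}.\label{eq:strip}
\end{equation}

The open strip $\{(u,t)\in\R^{2}:u<t<u+\eta\}$ is a countable disjoint union of dyadic squares $I_{k}\times J_{k}$, $k\ge1$, whose sides are closed on the left and open on the right. Put $s_{k}=\min J_{k}$, so that $u<s_{k}$ for all $u\in I_{k}$. Put
\[
p_{k}=\lambda_{\bX}(I_{k})\,|J_{k}|/\eta,
\]
and discard the indices with $p_{k}=0$. For $u(\omega)\in I_{k}$ and $t\in J_{k}$, Theorem \ref{thm:ornstein} gives
\[
\bX_{\omega}\times\bB_{t-u(\omega)}\cong\big(\bX_{\omega}\times\bB_{s_{k}-u(\omega)}\big)\times\bB_{t-s_{k}}.
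\]
The first factor on the right depends only on $\omega$, and the second only on $t$. Let $P_{k}$ be $P$ conditioned on $u^{-1}(I_{k})$, and define
\[
\bX_{k}:=\int\bX_{\omega}\times\bB_{s_{k}-u(\omega)}\,dP_{k},\qquad\bA_{k}:=\frac{1}{|J_{k}|}\int_{J_{k}}\bB_{t-s_{k}}\,dt.
\]
Splitting \eqref{eq:strip} along the squares, and using Lemma \ref{lem:select}(1) and \eqref{eq:distrib}, we obtain
\[
\bX\times\bA\cong\bigoplus_{k}p_{k}\,(\bX_{k}\times\bA_{k}).
\]

Each $\bX_{k}$ is homogeneous with entropy $s_{k}$. Lemma \ref{lem:absorb} gives a homogeneous system $\bZ_{k}$ of entropy $2^{-k}\eta$ with $\bX_{k}\times\bZ_{k}\cong\bB_{s_{k}}\times\bZ_{k}$. The product $\bZ'=\prod_{k}\bZ_{k}$ has $h_{\infty}(\bZ')\le\eta$, and satisfies $\bX_{k}\times\bZ'\cong\bB_{s_{k}}\times\bZ'$ for every $k$. Therefore
\[
\bX\times\bA\times\bZ'\cong\bD\times\bZ',\qquad\text{where}\quad\bD:=\bigoplus_{k}p_{k}\,(\bB_{s_{k}}\times\bA_{k}).
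\]

The system $\bD$ depends on $\bX$ only through $\lambda_{\bX}$. Using the same squares for $\bY$, we thus get $\bY\times\bA\times\bZ''\cong\bD\times\bZ''$ with the same $\bD$ and with $h_{\infty}(\bZ'')\le\eta$. For $\bZ=\bA\times\bZ'\times\bZ''$, both $\bX\times\bZ$ and $\bY\times\bZ$ are isomorphic to $\bD\times\bZ'\times\bZ''$, and $h_{\infty}(\bZ)\le3\eta=\epsilon$.
\end{proof}

We remark that ``arbitrarily small entropy'' cannot be replaced by ``zero entropy'' in the weakly mixing case. Let $G=\mathbb{Z}$, and let $\bX$ be a non-Bernoulli K-system of finite entropy $t$ \cite{ornstein73}. Suppose that $\bX\times\bZ\cong\bB_{t}\times\bZ$ with $\bZ$ ergodic and $h(\bZ)=0$. Then $\bZ$ is the Pinsker factor on both sides, so $\bX\times\bZ$ is relatively Bernoulli over $\bZ$. Any factor independent of $\bZ$ is then Bernoulli \cite{thouvenot75} (see also \cite{benzoni}), which is false for $\bX$.

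\section{The Universal Additive Invariant}

Let $\sW$ be an abelian group. An \emph{additive invariant} on a class of systems closed under finite products is a map $\varphi$ to $\sW$ that is constant on isomorphism classes and satisfies $\varphi(\bX\times\bY)=\varphi(\bX)+\varphi(\bY)$. Theorem \ref{thm:stable} determines all of them.

\begin{thm}\label{thm:additive}
\leavevmode
\begin{enumerate}
\item Let $\sC$ be a product class. Every additive invariant $\varphi:\sC\to\sW$ equals $f\circ h$ for a unique group homomorphism $f:\R\to\sW$. Equivalently, $h$ identifies the Grothendieck group of $\sC$ with $\R$.
\item The additive invariants on $\Sys$ (resp.\ $\BSys$) are exactly the maps $\bX\mapsto\Phi(\lambda_{\bX})$, where $\Phi$ is defined on the distributions on $[0,\infty)$ with finite mean (resp.\ bounded support) and turns convolution into addition.
\item If $\varphi$ is a nonnegative real additive invariant on $\sC$, $\BSys$ or $\Sys$, then there is $c\ge0$ such that $\varphi(\bX)=c\,h(\bX)$ for every ergodic $\bX$ in the class.
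\end{enumerate}
\end{thm}

\begin{proof}
In each case, if $\bX$ and $\bY$ lie in the class and $\lambda_{\bX}=\lambda_{\bY}$, then Theorem \ref{thm:stable} provides $\bZ$ in the same class with
\[
\varphi(\bX)+\varphi(\bZ)=\varphi(\bY)+\varphi(\bZ).
\]
So $\varphi(\bX)$ depends only on $\lambda_{\bX}$. Part (2) now follows from Lemma \ref{lem:conv}, since every admissible distribution occurs for some $\bB_{U}$.

For ergodic $\bX$, we get $\varphi(\bX)=f(h(\bX))$ with $f(t):=\varphi(\bB_{t})$. The map $f$ is additive on $[0,\infty)$ by Theorem \ref{thm:ornstein}, so it extends uniquely to a homomorphism on $\R$. This proves (1). If $\varphi\ge0$, then $f$ is additive and nondecreasing, hence linear, which proves (3).
\end{proof}

Closure under products is essential here. For $G=\mathbb{Z}$ and ergodic $\bX$, put $\varphi(\bX)=h(\bX)+1$ if $-1$ is an eigenvalue of $\bX$, and $\varphi(\bX)=h(\bX)$ otherwise. This invariant is monotone, and it is additive whenever $\bX\times\bY$ is ergodic. Indeed, in that case $\bX$ and $\bY$ share no eigenvalue other than $1$. If $\alpha\beta=-1$ for eigenvalues $\alpha$ of $\bX$ and $\beta$ of $\bY$, then $\alpha^{2}=\beta^{-2}$ is a common eigenvalue, so exactly one of $\alpha,\beta$ is $-1$. Hence a characterization that stays within all ergodic systems does need an extra axiom, such as Rokhlin's.

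We also obtain a dynamical version of the characterization of information loss by Baez, Fritz and Leinster \cite{bfl}. Like the conditional result of \cite{li}, it needs no continuity.

\begin{cor}
Let $F$ assign a nonnegative real number to each factor map between members of a product class. Suppose that $F(\rho\pi)=F(\rho)+F(\pi)$ for composable maps, and that $F(\bX\times\bZ\to\bZ)=F(\bX\to\bB_{0})$ for every projection. Then there is $c\ge0$ such that $F(\pi)=c\,(h(\bX)-h(\bY))$ for all $\pi:\bX\to\bY$.
\end{cor}

\begin{proof}
Put $\varphi(\bX)=F(\bX\to\bB_{0})$. The chain rule gives $F(\pi)=\varphi(\bX)-\varphi(\bY)$. Since $F\ge0$, the map $\varphi$ is an isomorphism invariant. It is additive by the assumption on projections. Apply Theorem \ref{thm:additive}(3).
\end{proof}

\section{Universal Entropy of Finite-Alphabet Sources}

We now add subadditivity, and use the codomains of \cite{li}. A partially ordered abelian group $\sW$ is \emph{integrally closed} if $x\le0$ whenever there is $y\in\sW$ with $nx\le y$ for all $n\ge1$. An example is $\R^{d}$ with the product order. The classes $\Src$, $\BSys$ and $\Sys$ are closed under joinings of two members, so the following definition applies to each of them.

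\begin{defn}[Universal entropy]
An \emph{entropy} on one of these classes is an additive invariant $\varphi$, with values in an integrally closed partially ordered abelian group, such that $\varphi(\bJ)\le\varphi(\bX)+\varphi(\bY)$ for every joining $\bJ$ of $\bX$ and $\bY$. An entropy $\varphi$ is \emph{universal} if every entropy on the class equals $F\circ\varphi$ for a unique order-preserving homomorphism $F$.
\end{defn}

The next theorem is the Acz\'el--Forte--Ng theorem for stationary sources. We prove it after three lemmas.

\begin{thm}\label{thm:src}
The universal entropy of $\Src$ is $(h_{\infty},h):\Src\to\R^{2}$, where $\R^{2}$ has the product order. In particular, the real-valued additive and subadditive invariants of finite-alphabet stationary sources are exactly the maps $a\,h_{\infty}+b\,h$ with $a,b\ge0$.
\end{thm}

We first enlarge the domain to $\BSys$, where Theorem \ref{thm:additive} applies.

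\begin{lem}\label{lem:extend}
If $\bX\in\BSys$, then $\bX\times\bB_{1}\in\Src$. Every additive invariant $\varphi$ on $\Src$ extends to an additive invariant on $\BSys$. The extension is subadditive if $\varphi$ is, and monotone if $\varphi$ is.
\end{lem}

\begin{proof}
Let $\bX\cong\int\bX_{\omega}\,dP$ be the ergodic decomposition, with $\Omega\subseteq[0,1]$, and fix $k$ with $\log k>h_{\infty}(\bX)+1/2$. By Theorem \ref{thm:krieger} and Lemma \ref{lem:select}(2) (with trivial $\bY_{\omega}$), there is a family of $k$-symbol processes $\bX'_{\omega}\cong\bX_{\omega}\times\bB_{1/2}$.

The probability vectors on three symbols with entropy $1/2$ contain an arc. Let $\omega\mapsto q(\omega)$ parametrize this arc injectively, and let $\bD_{\omega}$ be the Bernoulli shift with base $q(\omega)$. Theorem \ref{thm:ornstein} and Lemma \ref{lem:select}(1) give
\[
\bX\times\bB_{1}\cong\int\bX'_{\omega}\times\bD_{\omega}\,dP.
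\]
In this mixture, $\omega$ can be recovered from the symbol frequencies of the second process. So the pair of symbols at the identity of $G$ is a generating partition with $3k$ elements. In particular, $\bB_{1}\in\Src$.

Define the extension by $\bX\mapsto\varphi(\bX\times\bB_{1})-\varphi(\bB_{1})$. It agrees with $\varphi$ on $\Src$, and it inherits monotonicity. If $\bJ$ is a joining (resp.\ the product) of $\bX$ and $\bY$, then $(\bJ\times\bB_{1})\times\bB_{1}$ is a joining (resp.\ the product) of $\bX\times\bB_{1}$ and $\bY\times\bB_{1}$. This gives subadditivity (resp.\ additivity).
\end{proof}

Now let $\varphi$ be an entropy on $\BSys$ or $\Sys$, with values in $\sW$, and write $\varphi(\bX)=\Phi(\lambda_{\bX})$ as in Theorem \ref{thm:additive}(2). We write $\Phi(U)$ for the value of $\Phi$ at the law of $U$. Below, random variables are nonnegative, and are bounded or integrable according to the class. The symbol $\sup$ denotes the essential supremum.

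\begin{lem}\label{lem:Phi}
The functional $\Phi$ has the following properties:
\begin{enumerate}
\item $\Phi(U+V)=\Phi(U)+\Phi(V)$ if $U$ and $V$ are independent.
\item $\Phi(S)\le\Phi(U)+\Phi(V)$ if $\max\{U,V\}\le S\le U+V$, whatever the joint distribution.
\item $\Phi(U)\ge0$.
\item $\Phi(U)\ge\Phi(V)$ if $U$ is bounded and stochastically dominates $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) is part of Theorem \ref{thm:additive}(2). For (2), consider
\[
\bJ=\int\bB_{S(\omega)-V(\omega)}\times\bB_{U(\omega)+V(\omega)-S(\omega)}\times\bB_{S(\omega)-U(\omega)}\,dP.
\]
Its entropy distribution is the law of $S$. Dropping the third or the first Bernoulli coordinate gives a factor whose entropy distribution is the law of $U$ or of $V$, respectively. These two factors generate $\bJ$, so (2) follows from subadditivity.

Taking $S=U=V$ gives (3). For (4), couple the variables so that $V\le U\le c$ for a constant $c$. Then $\max\{U,c\}\le V+c\le U+c$. By (1) and (2), we get $\Phi(V)+\Phi(c)\le\Phi(U)+\Phi(c)$.
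\end{proof}

\begin{lem}\label{lem:compare}
If $U,V$ are bounded, $\sup U\ge\sup V$ and $\E U\ge\E V$, then $\Phi(U)\ge\Phi(V)$.
\end{lem}

\begin{proof}
Suppose first that both inequalities are strict. Let $M=\sup U$, and let $Q:[0,1)\to[0,M]$ be the nondecreasing quantile function of $U$. Choose $r<1$ so close to $1$ that
\[
Q(r)\ge\sup V\qquad\text{and}\qquad m:=\frac{1}{r}\int_{0}^{r}Q(x)\,dx>\E V.
\]
We couple $n$ copies of $U$ by the standard device of cyclic shifts. Let $\theta$ be uniform on $[0,1)$, and for $i=1,\ldots,n$ put
\[
U_{i}=\begin{cases}
Q\big((\theta+ir/n)\bmod r\big) & \text{if }\theta<r,\\
Q(\theta) & \text{if }\theta\ge r.
\end{cases}
\]
Each $U_{i}$ has the law of $U$. Let $T=U_{1}+\cdots+U_{n}$.

If $\theta\ge r$, then $T\ge nQ(r)\ge n\max\{\sup V,m\}$. If $\theta<r$, then each interval $[jr/n,(j+1)r/n)$, $0\le j<n$, contains exactly one of the $n$ arguments of $Q$. In that case,
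\[
T\ge\sum_{j=0}^{n-1}Q(jr/n)\ge\sum_{j=1}^{n}Q(jr/n)-M\ge nm-M.
\]

Let $S$ be a sum of $n$ independent copies of $V$. By the law of large numbers, there is $n_{0}$ such that $\PP(S>nm-M)\le1-r$ for all $n\ge n_{0}$. For such $n$, we have $\PP(T>x)\ge\PP(S>x)$ for every $x$:
\begin{itemize}
\item if $x<nm-M$, the left side is $1$;
\item if $x\ge n\sup V$, the right side is $0$;
\item otherwise, $\PP(T>x)\ge1-r\ge\PP(S>x)$.
\end{itemize}
Parts (2), (4) and (1) of Lemma \ref{lem:Phi}, in this order, give
\[
n\Phi(U)\ge\Phi(T)\ge\Phi(S)=n\Phi(V)\qquad(n\ge n_{0}).
\]
With $w=\Phi(V)-\Phi(U)$, this shows $nw\le-n_{0}w$ for all $n\ge1$. Hence $w\le0$ by integral closedness.

In general, apply the strict case to $1$ plus a sum of $n$ independent copies of $U$, and a sum of $n$ independent copies of $V$. This gives $n(\Phi(V)-\Phi(U))\le\Phi(1)$ for all $n\ge1$, and integral closedness finishes the proof.
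\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:src}]
The pair $(h_{\infty},h)$ is an entropy by Lemma \ref{lem:conv}. Let $\varphi:\Src\to\sW$ be any entropy. Extend it to $\BSys$ by Lemma \ref{lem:extend}, and define $\Phi$ as above. The pairs $(\sup U,\E U)$, for bounded $U\ge0$, form the monoid
\[
\Gamma=\{(a,b):a\ge b>0\}\cup\{(0,0)\}.
\]
By Lemma \ref{lem:compare} and Lemma \ref{lem:Phi}(1), there is an additive order-preserving map $F:\Gamma\to\sW$ with
\begin{equation}
\Phi(U)=F(\sup U,\E U)\qquad\text{for bounded }U.\label{eq:F}
\end{equation}
For $a,b\ge0$, we have
\[
(a,b)=(a+b+1,\,b+1)-(b+1,\,1),
\]
and both terms on the right lie in $\Gamma$, the first being at least the second. So $\Gamma$ generates $\R^{2}$, and $F$ extends to an order-preserving homomorphism $\R^{2}\to\sW$. By construction, $\varphi=F\circ(h_{\infty},h)$.

The values of $(h_{\infty},h)$ on the sources $\bB_{U}\times\bB_{1}$ fill $\Gamma+(1,1)$, which also generates $\R^{2}$. Hence $F$ is unique. For the last statement, an order-preserving homomorphism $\R^{2}\to\R$ is linear with nonnegative coefficients.
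\end{proof}

If subadditivity is replaced by monotonicity, a family of R\'enyi type appears. For $s\in\R\setminus\{0\}$, put
\[
K_{s}(\lambda)=\frac{1}{s}\log\int e^{st}\,d\lambda(t),
\]
and let $K_{0}$, $K_{-\infty}$, $K_{\infty}$ be the mean and the two endpoints of the support. By \cite[Theorem 1]{mpst}, a real functional of compactly supported distributions on $\R$ that is additive under convolution and monotone in the stochastic order equals $\int K_{s}\,d\sigma(s)$ for a finite measure $\sigma$ on $[-\infty,\infty]$.

\begin{cor}\label{cor:monotone}
The real-valued additive and monotone invariants on $\Src$ are exactly the maps $\bX\mapsto\int K_{s}(\lambda_{\bX})\,d\sigma(s)$, where $\sigma$ is a finite measure on $[-\infty,\infty]$.
\end{cor}

\begin{proof}
These maps are additive by Lemma \ref{lem:conv}. They are monotone because the ergodic components of $\bX$ project to those of any factor $\bY$, so that $\lambda_{\bX}$ stochastically dominates $\lambda_{\bY}$.

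Conversely, Lemma \ref{lem:extend} and Theorem \ref{thm:additive}(2) write any such invariant as $\Phi(\lambda_{\bX})$. If $0\le V\le U$, then $\bB_{V}$ is a factor of $\bB_{U}$ by Theorem \ref{thm:ornstein} and Lemma \ref{lem:select}(1). So $\Phi$ is monotone. Extend it to signed bounded variables by $\Phi(U)=\Phi(U+c)-\Phi(c)$ for a large constant $c$. The extension is well defined, additive and monotone, and the quoted theorem applies.
\end{proof}

\section{Universal Entropy of Finite-Entropy Systems}

On $\Sys$, the invariant $h_{\infty}$ is no longer finite, and only the Kolmogorov--Sinai entropy remains. The first two steps of the proof follow the truncation argument of \cite[Section 7]{li}, applied to the entropy distribution. The third step avoids the monotonicity axiom used there.

\begin{thm}\label{thm:sys}
The universal entropy of $\Sys$ is $h:\Sys\to\R$. In particular, every real-valued isomorphism invariant on $\Sys$ that is additive under products and subadditive under joinings equals $c\,h$ for some $c\ge0$.
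\end{thm}

\begin{proof}
Let $\varphi:\Sys\to\sW$ be an entropy, with associated functional $\Phi$. Lemmas \ref{lem:Phi} and \ref{lem:compare} apply, so \eqref{eq:F} holds with an order-preserving homomorphism $F:\R^{2}\to\sW$.

We will use the following packing bound twice. Suppose that $R_{k}\ge0$ and $\sum_{k}\E R_{k}<\infty$. Let $R$ be the sum of independent copies of all the $R_{k}$, which is integrable. Splitting off the first $n$ terms and using Lemma \ref{lem:Phi}(1) and (3), we get
\begin{equation}
\sum_{k=1}^{n}\Phi(R_{k})\le\Phi(R)\qquad\text{for every }n.\label{eq:pack}
\end{equation}

First, let $R_{k}$ be the indicator of an event of probability $2^{-k}$. Then $\Phi(R_{k})=F(1,2^{-k})\ge F(1,0)$, so \eqref{eq:pack} and integral closedness give $F(1,0)\le0$. For $a\ge0$, it follows that $0\le F(a,0)\le\lceil a\rceil F(1,0)\le0$. Hence $\Phi(U)=f(\E U)$ for bounded $U$, where $f(b):=F(0,b)$ is an order-preserving homomorphism.

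Second, let $U\ge0$ be integrable. Choose $a_{k}\ge0$ such that $R_{k}:=(U-a_{k})^{+}$ has mean at most $2^{-k}$. Since $U=\min\{U,a_{k}\}+R_{k}$, Lemma \ref{lem:Phi}(2) gives
\[
\Phi(U)\le f(\E\min\{U,a_{k}\})+\Phi(R_{k})\le f(\E U)+\Phi(R_{k}).
\]
Summing over $k\le n$ and using \eqref{eq:pack}, we get $n\,(\Phi(U)-f(\E U))\le\Phi(R)$ for all $n$. Thus $\Phi(U)\le f(\E U)$.

Third, we have $a_{k}+R_{k}=U+(a_{k}-U)^{+}$, and the last term is bounded. By Lemma \ref{lem:Phi},
\[
f(a_{k})\le f(a_{k})+\Phi(R_{k})=\Phi(a_{k}+R_{k})\le\Phi(U)+f\big(\E(a_{k}-U)^{+}\big).
\]
Since $a_{k}-\E(a_{k}-U)^{+}=\E U-\E R_{k}$, this gives $f(\E U)-\Phi(U)\le f(2^{-k})$. Summing over $k\le n$, we get $n\,(f(\E U)-\Phi(U))\le f(1)$ for all $n$. Thus $f(\E U)\le\Phi(U)$.

We conclude that $\varphi=f\circ h$. The homomorphism $f$ is unique because $h$ takes every value in $[0,\infty)$.
\end{proof}

Neither axiom can be removed. The invariant $K_{-1}(\lambda_{\bX})$ is finite, additive and monotone on $\Sys$, while $\min\{h,1\}$ is subadditive and monotone.

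\section{Conclusion and Discussions}

We have determined when two systems of finite entropy become isomorphic after multiplication by a common system of finite entropy: exactly when their entropy distributions agree. As a result, the differences between weakly mixing systems of equal finite entropy cannot be detected by any additive invariant with values in a group. Together with subadditivity, this leaves the pair $(h_{\infty},h)$ for finite-alphabet sources, and $h$ alone for finite-entropy systems.

Several questions remain. Our isomorphisms are only measurable, and we do not know when they can be made finitary. We have not classified the invariants that are defined only on ergodic systems and are additive only on ergodic products. The eigenvalue example shows that such a classification must involve the Kronecker factor. Finally, the proof depends on amenability through Theorem \ref{thm:austin}, and it does not determine the additive invariants of actions of non-amenable groups.

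\end{document}
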